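\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\parag}[1]{\vspace{2mm}\par\noindent{\bf #1} }
\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Congruent Subsets and a Superlinear Bound for\\ Distinct Distances with Local Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every set of $n$ points in the plane with $O(n)$ distinct distances contains two disjoint congruent subsets whose size tends to infinity with $n$.
Consequently, if every $k$ points of a planar set span at least $\binom k2-\binom{\lfloor k/2\rfloor}2+1$ distances, then the whole set spans a superlinear number of distances.
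This local property allows about $k^2/8$ repeated distances among $k$ points. Earlier superlinear bounds allowed fewer than $k$.
\end{abstract}

\section{Introduction}

The \emph{distinct distances problem} goes back to a 1946 paper of Erd\H os \cite{Erd46}, who showed that $n$ points in the plane can span as few as $O(n/\sqrt{\log n})$ distances.
Guth and Katz \cite{GK15} proved the nearly matching lower bound $\Omega(n/\log n)$.
Much less is known about the structure of sets with few distances.
The standard examples with $O(n)$ distances come from lattices, arithmetic progressions, and regular polygons, and all of them are highly symmetric.

One way to ask whether such structure is necessary is through \emph{local properties} \cite{Erd86}.
Write $\phi(n,k,\ell)$ for the least number of distances spanned by an $n$-point planar set all of whose $k$-point subsets span at least $\ell$ distances.
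We regard $k$ and $\ell$ as fixed, and call $\binom k2-\ell$ the number of allowed \emph{repetitions}.
The basic question is which local properties force a superlinear number of distances.

The smallest cases are already open.
Erd\H os and Davies asked whether $\phi(n,3,3)/n\to\infty$, and only recently did Pham and Shen \cite{PS26} improve the trivial bound $n-1$ to $(1+c)n$.
Tao \cite{Tao24} proved that $\phi(n,4,5)=O(n^2/\sqrt{\log n})$, but here too the best lower bound is linear.

For larger $k$, Fox, Pach, and Suk \cite{FPS18} obtained
\[ \phi\left(n,k,\binom k2-k+6\right)\ge n^{8/7-o(1)}. \]
Further superlinear bounds follow from results on edge colorings of complete graphs \cite{EG97,FPS20,PS19}.
All of these allow fewer than $k$ repetitions.
For colorings this restriction is necessary: Erd\H os and Gy\'arf\'as \cite{EG97} showed that $O(n)$ colors suffice once $k-3$ repetitions are allowed.

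When the number of repetitions is quadratic in $k$, superlinear bounds are known for points on a line \cite{Das25,FPS20,Li22}.
In the plane, counting isosceles triangles gives
\begin{equation}\label{eq:linear}
\phi\left(n,2k,\binom{2k}2-2\binom k2+1\right)=\Omega(n).
\end{equation}
Fish, Lund, and Sheffer \cite{FLS19}, who constructed sets with $O(n^{\log_23})$ distances for $\ell$ of order $k^{\log_23}$, pointed out that nothing better than \eqref{eq:linear} is known.
We prove what is, to our knowledge, the first superlinear bound in the plane that allows quadratically many repetitions.

\begin{theorem}\label{th:local}
For every $k\ge4$, we have
\[ \phi\left(n,k,\binom k2-\binom{\lfloor k/2\rfloor}2+1\right)=\omega(n). \]
\end{theorem}

Here $\ell$ is about $3k^2/8$, so a quarter of the pairs may be repetitions.
The proof uses compactness and gives no explicit rate.
It allows half as many repetitions as \eqref{eq:linear}, and it does not settle the cases of $\phi(n,3,3)$ and $\phi(n,4,5)$.

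\parag{A structural variant.}
Theorem \ref{th:local} comes from a statement about all sets with linearly many distances.

\begin{theorem}\label{th:congruent}
For every $K\ge1$ and every integer $k\ge 1$ there exists $n_0$ with the following property.
Every set of $n\ge n_0$ points in $\RR^2$ that spans at most $Kn$ distances contains two disjoint congruent subsets of size $k$.
\end{theorem}

Two disjoint congruent sets of size $\lfloor k/2\rfloor$ create at least $\binom{\lfloor k/2\rfloor}2$ repetitions, so Theorem \ref{th:congruent} implies Theorem \ref{th:local}.

Symmetry was previously known under stronger assumptions.
A set with $o(n)$ distances spans $\omega(n^2)$ isosceles triangles, and one can then study its perpendicular bisectors \cite{LSZ16}.
In this way Roche-Newton \cite{RN16} proved that a set with $O(n/\sqrt{\log n})$ distances has a reflection that maps $\Omega(\log^{3/2}n)$ of its points back into the set.
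When $K$ is large, this counting produces no isosceles triangles at all.
Mansfield and Passant \cite{MP24} derived much more structure for sets with $O(n^2)$ congruence classes of triangles.
Closest to our work, Pham and Shen \cite{PS26} obtained a superlinear bound for isosceles-free sets that are spread around a shrinking annulus.

Theorem \ref{th:congruent} does not follow from having $\Omega(n^3)$ pairs of equal segments.
For algebraically independent $\alpha,\beta>0$, consider the points $(\sqrt{a+\alpha},0)$ and $(0,\sqrt{b+\beta})$ with integers $1\le a,b\le n$.
There are only $2n-1$ distances between the two axes.
However, each distance within an axis occurs once, so there are no two disjoint congruent triples.

\parag{Our approach.}
We count pairs of congruent triangles.
By the Guth--Katz theorem, a counterexample has only $O(n^3)$ such pairs.
Suppose for a moment that the points are evenly spread in the unit square, and that the distances are evenly spread as well.
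Then about $\eps n^3$ triangles have width about $\eps$.
In such a triangle, two sides determine the third up to $O(\eps^2)$, so these triangles fall into $O(\eps^2n^3)$ congruence classes.
By the Cauchy--Schwarz inequality they form $\Omega(n^3)$ congruent pairs.
Every dyadic value of $\eps$ contributes this much, which is a contradiction.

Most of the work is to show that an arbitrary counterexample has a large part that is spread evenly enough.
For this we apply the Elekes--Sharir framework \cite{ES11,GK15} only to motions that barely move the points.
Restricting an energy count to nearby points is the proximity method, for which see Solymosi and Zahl \cite{SZ24}.
Section \ref{sec:count} contains these estimates.
Section \ref{sec:scale} shows that, at every scale, the number of clusters of points is about the square of the number of clusters of distances.
Section \ref{sec:limit} deduces that a large subset converges to a measure of dimension greater than $3/2$, by an argument in the spirit of Hochman's inverse theorem for entropy \cite{Hoc14}.
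Section \ref{sec:thin} counts the thin triangles.

\section{Sets without congruent subsets}\label{sec:count}

We rely on four known results.
\begin{itemize}
\item (Szemer\'edi and Trotter \cite{ST83}.) Any $m$ points and $N$ lines in $\RR^2$ have $O(m^{2/3}N^{2/3}+m+N)$ incidences.
\item (Guth and Katz \cite{GK15}.) A set of at most $M^2$ lines in $\RR^3$, with at most $M$ in any plane or regulus, has $O(M^3)$ intersection points.
\item (Pach and de Zeeuw \cite{PZ17}.) Any $m$ points on a plane algebraic curve of degree $d$ that contains no line or circle span $\Omega_d(m^{4/3})$ distances.
\item (Falconer \cite{Fal85}; see also \cite[Chapter 4]{Mat15}.) Let $\lambda$ be a compactly supported probability measure on $\RR^2$ that gives every disc of radius $r$ measure $O(r^s)$, where $s>3/2$. If $x,y$ are independent with law $\lambda$, then the law of $|x-y|$ is absolutely continuous.
\end{itemize}

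Assume that Theorem \ref{th:congruent} fails for some $K$ and $k$.
Then there is a sequence of sets $P$, with $n=|P|\to\infty$, each spanning at most $Kn$ distances and having no two disjoint congruent $k$-subsets.
We work with this sequence for the rest of the paper, and always take $n$ sufficiently large.
The letters $c$ and $C$ denote positive constants that may change between occurrences.
Unless stated otherwise, these and all implied constants depend only on $K$ and $k$.

Let $\mu$ be the uniform probability measure on $P$.
In probabilities and expectations, $x$ and $y$ are independent uniform points of $P$, unless stated otherwise.
Let $\Delta$ be the set of distances of $P$, including zero.
For $I\subset\RR$, set
\[ \nu(I)=|\Delta\cap I|/n, \qquad\text{so that}\qquad \nu(\RR)\le K+1. \]

\begin{claim}\label{cl:basic}
(a) For every isometry $g$, fewer than $3k$ points $x\in P$ satisfy $gx\in P\setminus\{x\}$.\\
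(b) Every algebraic curve of degree $O(1)$ contains $O(n^{3/4})$ points of $P$.
\end{claim}
\begin{proof}
(a) Each pair $(x,gx)$ shares a point with at most two other such pairs.
Among $3k$ pairs we could thus find $k$ disjoint ones, and these give two disjoint congruent $k$-subsets.

(b) Consider $s$ points of $P$ on a line or a circle.
The ordered pairs at any given positive distance are matched by at most two translations or rotations.
By (a), $s(s-1)\le 6kKn$.
For every other irreducible component, apply the theorem of Pach and de Zeeuw.
\end{proof}

\begin{lemma}\label{le:count}
(a) There are $O(n^2)$ triples $(x,y,y')\in P^3$ with $|x-y|=|x-y'|$.\\
(b) Let $F$ be a set of ordered pairs of distinct points of $P$. There are $O(|F|^{3/2}+n^{9/4})$ choices of $(x,x'),(y,y')\in F$ with $|x-y|=|x'-y'|$.\\
(c) There are $O(n^3)$ pairs of congruent ordered triples in $P$.
\end{lemma}
\begin{proof}
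(a) If $y\ne y'$, then $x$ lies on the perpendicular bisector of $y$ and $y'$.
The at most $n^2$ bisectors have $O(n^2)$ incidences with $P$.
By Claim \ref{cl:basic}(a), each is the bisector of fewer than $3k$ pairs.

(b) Following Elekes and Sharir, associate with $(x,x')$ the line
\[ \ell_{xx'}=\left\{\left(x+x'+t(x'-x)^\perp,\ t\right) :\ t\in\RR\right\}\subset\RR^3, \]
where $\perp$ denotes rotation by $90^\circ$.
Distinct pairs give distinct lines.
The lines $\ell_{xx'}$ and $\ell_{yy'}$ are coplanar exactly when $(x-y)+(x'-y')$ is orthogonal to $(x'-y')-(x-y)$, that is, when $|x-y|=|x'-y'|$.
A family of pairwise coplanar lines therefore comes from a single isometry.
By Claim \ref{cl:basic}(a), fewer than $3k$ of the lines given by $F$ pass through any point, lie in any plane, or have any given direction.

The pairs $(x,x')\in\RR^4$ whose lines lie in a given regulus form a semi-algebraic set of dimension at most one and of bounded complexity.
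Both projections of this set to $\RR^2$ lie in curves of degree $O(1)$.
With $O(1)$ exceptions, every $x$ is paired with $O(1)$ points $x'$.
By Claim \ref{cl:basic}(b), the regulus contains $O(n^{3/4})$ of our lines.
The Guth--Katz theorem with $M=O(|F|^{1/2}+n^{3/4})$ now bounds the number of intersection points, each of which accounts for $O(1)$ pairs of lines.
There are also $O(|F|)$ pairs of parallel or equal lines.

(c) By (a) and (b), there are $O(n^3)$ quadruples with $|x_1-x_2|=|x_1'-x_2'|$.
This handles triples with a repeated point, and there are $n^3$ pairs of identical triples.
In any other pair $(x_1,x_2,x_3),(x_1',x_2',x_3')$, we may assume that $x_3\ne x_3'$.
The quadruple $(x_1,x_2,x_1',x_2')$ leaves two possible isometries, and each leaves fewer than $3k$ choices for $x_3$.
\end{proof}

\begin{lemma}\label{le:cells}
(a) Assign to each $x\in P$ a set $I_x\subset\RR$ with $\nu(I_x)\le\delta$. Then $\Pr[\,|x-y|\in I_x]=O(\delta^{1/2})$.\\
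(b) Let $1\le J\le n^{1/2}$, and consider at most $J$ disjoint subsets of $P$.
Assign to each ordered pair $(A,B)$ of these subsets a set $I_{AB}\subset\RR$ with $\nu(I_{AB})\le\delta$. Then
\[ \Pr\left[x\in A,\ y\in B,\text{ and }|x-y|\in I_{AB}\text{ for some }A,B\right]=O\left((\delta^2J)^{1/4}\right). \]
\end{lemma}
\begin{proof}
(a) Group the relevant pairs $(x,y)$ by the value of $(x,|x-y|)$.
There are at most $\delta n^2$ groups, and by Lemma \ref{le:count}(a) the squares of their sizes sum to $O(n^2)$.
Apply the Cauchy--Schwarz inequality.

(b) Split the subsets into at most $2J$ parts, each of size at most $\lceil n/J\rceil$.
Let $F$ consist of the $O(n^2/J)$ ordered pairs of distinct points in a common part.
Group the relevant pairs $(x,y)$ by the part of $x$, the part of $y$, and the value of $|x-y|$.
There are at most $4J^2\delta n$ groups.
By Lemma \ref{le:count}(a) and (b), the squares of their sizes sum to $O(n^3J^{-3/2})$.
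By the Cauchy--Schwarz inequality, there are $O(n^2\delta^{1/2}J^{1/4})$ relevant pairs.
\end{proof}

Angles between lines are taken in $[0^\circ,90^\circ]$.
A pair of distinct points is \emph{steep} with respect to a direction $e$ if the line through them forms an angle greater than $30^\circ$ with $e$.
We next show that no large subset of $P$ resembles a short arc.

\begin{lemma}\label{le:steep}
Fix $0<\alpha\le1$, and let $n$ be large in terms of $\alpha$.
For every $X\subset P$ with $\mu(X)\ge\alpha$ and every direction $e$, at least $c\alpha^{18}n^2$ ordered pairs in $X$ are steep.
\end{lemma}
\begin{proof}
Set $J=\lceil C\alpha^{-8}\rceil$ for a large $C$, and $g=\lfloor\alpha n/(2J+1)\rfloor$.
It suffices to rule out the case of fewer than $g^2/100$ steep pairs.
Sort $X$ along $e$, and take consecutive blocks $B_0,\ldots,B_{2J}$ of $g$ points each.
Choose $p_i\in B_{2i}$ uniformly and independently.
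The expected number of steep pairs among the $p_i$ is less than $1/100$.
The expected number of points of $X$ that form a steep pair with some $p_i$ is less than $g/100$.
Fix a choice for which the first number is zero and the second is at most $g/2$.
For $1\le i\le J$, let $A_i$ be the set of points of $B_{2i-1}$ that form no steep pair with any $p_j$, so $|A_i|\ge g/2$.

Let $i<j$, $x\in A_i$, and $y\in A_j$.
The consecutive differences of $p_{i-1},x,p_i,p_{j-1},y,p_j$ are zero or within $30^\circ$ of $e$, so their inner products are non-negative.
Hence $|x-y|$ lies in the open interval
\[ I_{ij}=\left(|p_i-p_{j-1}|,\ |p_{i-1}-p_j|\right). \]
The intervals with a given value of $i+j$ are disjoint, so $\sum_{i<j}\nu(I_{ij})=O(J)$.
Thus $\nu(I_{ij})=O(1/J)$ for at least half of the pairs $i<j$.
Applying Lemma \ref{le:cells}(b) to these pairs gives $\alpha^2=O(J^{-1/4})$, which is false when $C$ is large.
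\end{proof}

\section{Points and distances at a given scale}\label{sec:scale}

Translate $P$ into the open positive quadrant.
A \emph{scale} is a number $r=2^j$ with $j$ an integer.
An \emph{$r$-interval} is an interval $[ir,(i+1)r)$ with $i$ an integer, and an \emph{$r$-square} is a product of two $r$-intervals.
We set
\[ m_r(x)=\mu(\text{the $r$-square containing }x),\qquad q_r(t)=\nu(\text{the $r$-interval containing }t), \]
and omit $r$ when it is clear.

Let $U$ and $V$ be positive random variables.
We write $U\lesssim V$ on an event $E$ if
\[ \Pr[E\text{ and }U>TV]\le CT^{-c} \]
for every fixed $T\ge1$ and all $n$ that are large in terms of $T$.
Neither the constants nor the threshold for $n$ may depend on the scales involved.
We write $U\approx V$ if $U\lesssim V$ and $V\lesssim U$.
These relations are transitive, and are preserved by products and square roots.
By Markov's inequality, $\EE[\one_EU/V]=O(1)$ implies that $U\lesssim V$ on $E$.

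\begin{lemma}\label{le:upper}
At every scale, $\min\{m(x),m(y)\}\lesssim q(|x-y|)^2$ on the event that $m(x),m(y)\ge n^{-1/2}$.
\end{lemma}
\begin{proof}
Write $M=\min\{m(x),m(y)\}$ and $q=q(|x-y|)$.
Given $\delta>0$, consider the squares of measure at least $\max\{T\delta^2,n^{-1/2}\}$.
The distances between two $r$-squares lie in at most four $r$-intervals.
Assign to the two squares the union of those intervals that have $\nu$-measure at most $\delta$.
Lemma \ref{le:cells}(b) gives
\begin{equation}\label{eq:threshold}
\Pr\left[M\ge\max\{T\delta^2,n^{-1/2}\}\text{ and }q\le\delta\right]=O(T^{-1/4}).
\end{equation}

Choose $0=\delta_0<\delta_1<\cdots<\delta_s=\max_tq(t)$ with $s=O(T^{1/6})$, so that every set $\Delta_j=\{t:\delta_{j-1}<q(t)<\delta_j\}$ satisfies $\nu(\Delta_j)\le T^{-1/6}$.
Suppose that $M\ge n^{-1/2}$ and $M>Tq^2$, and let $\delta_{j-1}<q\le\delta_j$.
By \eqref{eq:threshold}, the case $M\ge T\delta_j^2$ has total probability $O(sT^{-1/4})=O(T^{-1/12})$.
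Otherwise, $|x-y|\in\Delta_j$ and $T\delta_{j-1}^2<M<T\delta_j^2$.
Then $j$ is determined by $m(x)$ or by $m(y)$.
By Lemma \ref{le:cells}(a), this case also has probability $O(T^{-1/12})$.
\end{proof}

In the opposite direction, two distances nearly determine a point.
For $x,x'\ne y$ we have
\begin{equation}\label{eq:identity}
|x-y|-|x'-y|=\langle x-x',v\rangle,\qquad\text{where}\quad v=\frac{(x-y)+(x'-y)}{|x-y|+|x'-y|}.
\end{equation}
The vector $v$ is a convex combination of the unit vectors in the directions of $x-y$ and $x'-y$.

Fix $y_1,y_2\in P$, and let $E(y_1,y_2)$ be the set of $x\in P\setminus\{y_1,y_2\}$ for which the lines $xy_1$ and $xy_2$ form an angle of at least $10^\circ$.
Split this set into $O(1)$ \emph{patches}, on each of which the directions of $x-y_1$ and $x-y_2$ vary by at most $1^\circ$.
An \emph{$r$-box} is a set of the form $\{x:|x-y_1|\in I_1,\ |x-y_2|\in I_2\}$, where $I_1$ and $I_2$ are $r$-intervals.

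\begin{claim}\label{cl:pins}
The intersection of an $r$-box with $E(y_1,y_2)$ meets $O(1)$ of the $r$-squares. Moreover,
\[ \EE\left[\one_{E(y_1,y_2)}(x)\cdot\frac{q(|x-y_1|)\,q(|x-y_2|)}{m(x)}\right]=O(1). \]
\end{claim}
\begin{proof}
Let $x,x'$ lie in the same patch and the same box, and apply \eqref{eq:identity} with $y_1$ and with $y_2$.
The two resulting vectors have length at least $1/2$, and span lines at an angle of at least $8^\circ$.
Hence $|x-x'|=O(r)$, which proves the first assertion.
The box defined by $I_1$ and $I_2$ thus contributes $O(\nu(I_1)\nu(I_2))$ to the expectation, and these terms sum to $O(1)$.
\end{proof}

We need a scale at which all squares are light, but Lemma \ref{le:upper} still applies.

\begin{claim}\label{cl:deep}
There is a scale $r_*=r_*(n)$ such that $\max_xm_{r_*}(x)\to0$, and such that the set $P^*=\{x\in P:m_{r_*}(x)\ge n^{-1/2}\}$ satisfies $\mu(P^*)\ge0.9$.
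\end{claim}
\begin{proof}
Fix $0<\theta<1$, and let $r$ be the largest scale at which every square has measure at most $\theta$.
We find $\theta'>0$, independent of $n$, such that $Z=\{x:m_r(x)<\theta'\}$ has measure at most $0.1$.
The claim then follows by letting $\theta$ tend to zero slowly.

Assume that $\mu(Z)>0.1$.
Some $r$-square $A$, with center $a$, has measure greater than $\theta/4$.
Let $I_x$ be the union of the $r$-interval containing $|x-a|$ and its two neighbors.
It contains every distance from $x$ to $A$.
By Lemma \ref{le:cells}(a), for a small $c$ the points $x$ with $\nu(I_x)\le c\theta^2$ have measure at most $0.05$.
Only $O(\theta^{-2})$ distinct sets $I_x$ have $\nu(I_x)>c\theta^2$.
Hence some $Z'\subset Z$ of measure $\Omega(\theta^2)$ lies in an annulus of width $r$ around $a$, and in a $1^\circ$ sector with apex $a$.

Apply Lemma \ref{le:steep} to $Z'$, with $e$ orthogonal to the axis of the sector.
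We obtain $\Omega(\theta^{36}n^2)$ steep pairs, and by \eqref{eq:identity} each is at distance $O(r)$.
By the definition of $Z$, it has only $O(\theta'n^2)$ pairs at distance $O(r)$.
This is a contradiction when $\theta'$ is small.
\end{proof}

From now on we consider only scales $r\ge r_*$.
At all of these, Lemma \ref{le:upper} applies to $x,y\in P^*$.
The next lemma says that, on a large set, the distances to two fixed points behave as if they were independent.

\begin{lemma}\label{le:product}
There are $y_1,y_2\in P$ and $X\subset P^*$ with $\mu(X)\ge c$ that satisfy the following.
The set $X$ lies in one patch, and for $x\in X$ the lines $xy_1$ and $xy_2$ form an angle of at least $25^\circ$.
Whenever $I_1$ and $I_2$ are unions of $r_*$-intervals,
\begin{equation}\label{eq:product}
\mu\{x\in X:\ |x-y_1|\in I_1,\ |x-y_2|\in I_2\}\le C\nu(I_1)\nu(I_2).
\end{equation}
\end{lemma}
\begin{proof}
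We work at scale $r_*$, and say that $y\neq x$ is \emph{heavier} than $x$ if $m(y)\ge m(x)$.
Call $x$ \emph{narrow} if there is a direction $e(x)$ such that, for fewer than $\beta n$ heavier points $y$, the line $xy$ forms an angle of at least $25^\circ$ with $e(x)$.
If $n/2$ points are narrow, then for $n/36$ of them $e(x)$ is within $5^\circ$ of a common direction $e$.
These points form at most $2\beta n^2$ ordered steep pairs.
For a small constant $\beta$, this contradicts Lemma \ref{le:steep}.

Thus at least $0.4n$ points of $P^*$ are not narrow.
This gives $0.4\beta^2n^3$ triples $(x,y_1,y_2)$ in which $x\in P^*$, both $y_i$ are heavier than $x$, and the lines $xy_1,xy_2$ form an angle of at least $25^\circ$.
By Lemma \ref{le:upper}, at least half of these triples satisfy $m(x)\le Cq(|x-y_i|)^2$ for both $i$, and hence
\[ m(x)\le Cq(|x-y_1|)\,q(|x-y_2|). \]
Fix $y_1$, $y_2$, and a patch that together account for $\Omega(n)$ such triples, and let $X$ be the corresponding set of points $x$.
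By Claim \ref{cl:pins}, \eqref{eq:product} holds when $I_1$ and $I_2$ are $r_*$-intervals.
Summing gives the general case.
\end{proof}

We can now describe both $m_r$ and $q_r$ by a single function of $r$.

\begin{lemma}\label{le:profile}
There are $X_0\subset P^*$ with $\mu(X_0)\ge c$ and a non-decreasing positive function $h$ on the scales $r\ge r_*$ such that
\begin{equation}\label{eq:profile}
m_r(x)\approx h(r)^2\quad\text{and}\quad q_r(|x-y|)\approx h(r)\qquad\text{on the event }x,y\in X_0.
\end{equation}
Moreover, $h(r_*)\to0$, we have $h(r)=1$ for large $r$, and for every power of two $L\ge1$,
\begin{equation}\label{eq:doubling}
h(Lr)\le CLh(r).
\end{equation}
\end{lemma}
\begin{proof}
Take $X,y_1,y_2$ from Lemma \ref{le:product}.
At a scale $r$, write $a(x)=q(|x-y_1|)$ and $b(x)=q(|x-y_2|)$.
Every $r$-square meets at most nine $r$-boxes, so \eqref{eq:product} gives $\EE[\one_Xm/(ab)]=O(1)$.
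Together with Claim \ref{cl:pins}, this shows that $m\approx ab$ on $X$.
Now apply Claim \ref{cl:pins} to the points $y$ and $y_2$, and average over $y$.
We obtain $q(|x-y|)b(x)\lesssim m(x)$, and so
\begin{equation}\label{eq:thirdpin}
q(|x-y|)\lesssim a(x)\qquad\text{on the event }x\in X\cap E(y,y_2).
\end{equation}
Symmetrically, $q(|x-y|)\lesssim b(x)$ on the event $x\in X\cap E(y,y_1)$.

\parag{Comparing $a$ with $b$.}
Let $e$ be the direction from $y_2$ to some point of $X$.
Consider the event that $(x,y)$ is a steep pair in $X$ with $m(x)\le m(y)$.
On this event, Lemma \ref{le:upper} and \eqref{eq:thirdpin} give
\[ a(x)b(x)\lesssim m(x)\lesssim q(|x-y|)^2\lesssim a(x)^2. \]
If $\{x\in X:b(x)>Ta(x)\}$ has measure at least $\alpha$, then by Lemma \ref{le:steep} it contains $\Omega(\alpha^{18}n^2)$ pairs from this event.
Hence $\alpha^{18}=O(T^{-c})$, which means that $b\lesssim a$ on $X$.
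By symmetry $a\approx b$ on $X$.
For $y\ne x$, the line $xy$ forms an angle of at least $10^\circ$ with one of $xy_1$ and $xy_2$.
Therefore
\begin{equation}\label{eq:pointwise}
m(x)\approx a(x)^2\quad\text{and}\quad q(|x-y|)\lesssim a(x)\qquad\text{on the event }x\in X.
\end{equation}

\parag{Removing the dependence on $x$.}
We use dependent random choice, as in Gowers \cite{Gow98}.
Let $\Gamma\subset\RR^2$ be the union of the products $I_1\times I_2$ of $r_*$-intervals for which the left side of \eqref{eq:product} is at least $c_0\nu(I_1)\nu(I_2)$.
For a small constant $c_0$, the corresponding boxes contain half of $X$, so $\nu^2(\Gamma)\ge c$.
Set
\[ U_t=\{s:(s,t)\in\Gamma\},\qquad w(s,s')=\nu\{t:(s,t),(s',t)\in\Gamma\}. \]
Changing the order of summation gives $\int\big(\int_{U_t^2}w^{-1}\,d\nu^2\big)\,d\nu(t)\le\nu(\RR)^2$.
Hence there is a set $U=U_t$, independent of $r$, with
\[ \nu(U)\ge c\qquad\text{and}\qquad\int_{U^2}w^{-1}\,d\nu^2\le C. \]
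Let $X_0=\{x\in X:|x-y_1|\in U\}$.
By the Cauchy--Schwarz inequality $\int_{U^2}w\,d\nu^2\ge c$.
Thus $\nu^2(\Gamma\cap(U\times\RR))\ge c$, and so $\mu(X_0)\ge c$.

Call $(s,t)\in\Gamma$ \emph{unbalanced} if $q_r(s)/q_r(t)\notin[1/T,T]$.
Since $a\approx b$ on $X$, the unbalanced pairs have $\nu^2$-measure $O(T^{-c})$.
Let $H=\{(s,s')\in U^2:q_r(s)>T^2q_r(s')\}$.
If $(s,s')\in H$ and $(s,t),(s',t)\in\Gamma$, then one of the last two pairs is unbalanced.
Thus $\int_Hw\,d\nu^2=O(T^{-c})$, and by the Cauchy--Schwarz inequality $\nu^2(H)=O(T^{-c/2})$.
By \eqref{eq:product} with $I_2=\RR$, we conclude that $a(x)\approx a(y)$ on the event $x,y\in X_0$.
Hence $m(x)\approx m(y)$ on this event.

Let $h(r)^2$ be the lower median of $m_r$ on $X_0$.
Then $m_r\approx h(r)^2$ on $X_0$.
The two bounds for $q_r(|x-y|)$ follow from \eqref{eq:pointwise} and Lemma \ref{le:upper}.
By Claim \ref{cl:deep} we have $h(r_*)\to0$, and $h(r)=1$ once a single $r$-square contains $P$.
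Finally, \eqref{eq:doubling} follows from \eqref{eq:profile} and the inequality $\EE[m_{Lr}/m_r]\le L^2$.
\end{proof}

For a fixed $0<\kappa<1$, let $r(\kappa)$ be the largest scale with $h(r)\le\kappa$.
By Lemma \ref{le:profile}, this scale exists for large $n$ and satisfies $h(r(\kappa))\ge c\kappa$.

\section{A limit measure}\label{sec:limit}

Our next goal is to show that \eqref{eq:doubling} is nearly tight.
Moving a point $x$ slightly shifts its distances to the other points, but hardly changes their distribution.
This is only possible if the distances are evenly spread at the scale of the shift.

For a signed measure $\sigma$ on $\RR$, write $\|\sigma\|_r=\sum_I|\sigma(I)|$, where the sum is over the $r$-intervals.

\begin{claim}\label{cl:shift}
Let $u$ be a scale and let $L\ge4$ be a power of two.
Let $S,S'$ be random variables with laws $\sigma,\sigma'$, such that $u/4\le S-S'\le2u$ and $\|\sigma-\sigma'\|_{u/4}\le1/(8L)$.
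Then
\[ \sigma\{t:\ q_u(t)\le4q_{Lu}(t)/L\}\ge1/32. \]
\end{claim}
\begin{proof}
Let $W$ be the set in the statement.
Set $f(t)=\Pr[S'<t\le S]=\sigma'((-\infty,t))-\sigma((-\infty,t))$.
Then
\[ \sigma([t,t+u/4))\le f(t)\le\sigma([t,t+2u)). \]
Let $Q$ be an $Lu$-interval, and let $v(Q)$ be its contribution to $\|\sigma-\sigma'\|_{u/4}$.
The values of $f$ at the $4L$ multiples of $u/4$ in $Q$ differ by at most $v(Q)$.
Fewer than $L/4$ of the $u$-intervals in $Q$ are outside $W$, so at least $L/4$ of the $2u$-intervals in $Q$ are inside $W$.
At the left endpoint of one of them, $f\le4\sigma(Q\cap W)/L$.
Hence
\[ \sigma(Q)\le16\sigma(Q\cap W)+4Lv(Q). \]
Summing over $Q$ gives $1\le16\sigma(W)+1/2$.
\end{proof}

We choose $X_1,Y\subset X_0$ of measure $\Omega(1)$ and a unit vector $e$, such that $y-x$ is within $2^\circ$ of $e$ for all $x\in X_1$ and $y\in Y$.
To do so, take a smallest closed disc that contains at least $c|X_0|$ points of $X_0$, and let $X_1$ be the set of these points.
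The concentric disc with $100$ times the radius is covered by $O(1)$ smaller discs, so for a small $c$ it contains at most half of $X_0$.
Let $Y$ consist of the remaining points of $X_0$ in the most populated $1^\circ$ sector around the center.

For $x\in X_1$, let $\sigma_x$ be the law of $|x-y|$ for a uniform $y\in Y$.
Let $\sigma$ be the average of $\sigma_x$ over $x\in X_1$.

\begin{lemma}\label{le:stable}
Fix $\eta>0$. After passing to a subsequence, there are a number $0<h_0<1$ independent of $n$, a scale $r_1\ge r_*$ with $h(r_1)\to0$, and a set $G\subset X_1$ with $|G|\ge|X_1|/2$ that satisfy the following.\\
(a) If $x\in G$ and $\sigma(B)<1$, then $\sigma_x(B)\le C/\log(1/\sigma(B))$. The constant $C$ does not depend on $\eta$.\\
(b) If $u\ge4r_1$ is a scale with $h(u)\le h_0$, and $x,x'\in G$ satisfy $|x-x'|\le2u$, then $\|\sigma_x-\sigma_{x'}\|_{u/4}\le\eta$.
\end{lemma}
\begin{proof}
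In this proof, expectations are over $x\in X_1$.
Consider the relative entropies
\[ D(x)=\sum_{t\in\Delta}\sigma_x(t)\log\frac{\sigma_x(t)}{\sigma(t)},\qquad D_r(x)=\sum_{r\text{-intervals }I}\sigma_x(I)\log\frac{\sigma_x(I)}{\sigma(I)}. \]
As $r$ decreases, $D_r(x)$ does not decrease, and it stays between $0$ and $D(x)$.
By Jensen's inequality and Lemma \ref{le:count}(a),
\[ \EE D(x)\le\log|\Delta|+\log\EE\sum_t\sigma_x(t)^2=O(1). \]

Pass to a subsequence along which $\EE D_{r(1/j)}$ converges for every integer $j\ge2$.
The limits form a bounded non-decreasing sequence.
Thus, given $\gamma>0$, there are a fixed $j_0$ and a sequence $j_n$ that tends to infinity slowly, such that the scales $r_2=r(1/j_0)$ and $r_1=r(1/j_n)$ satisfy $\EE[D_{r_1}-D_{r_2}]\le\gamma$.
Let $G$ be the set of $x\in X_1$ with $D(x)\le4\EE D$ and $D_{r_1}(x)-D_{r_2}(x)\le4\gamma$.
By Markov's inequality, $|G|\ge|X_1|/2$.
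Part (a) follows from the standard inequality $D(x)\ge\sigma_x(B)\log(1/\sigma(B))-\log2$.

For (b), set $\hat\sigma_x=\sum_Q\sigma_x(Q)\,\sigma(\,\cdot\mid Q)$, where the sum is over the $r_2$-intervals $Q$ with $\sigma(Q)>0$.
On the partition into $r_1$-intervals, the relative entropy of $\sigma_x$ with respect to $\hat\sigma_x$ is $D_{r_1}(x)-D_{r_2}(x)$.
By Pinsker's inequality, $\|\sigma_x-\hat\sigma_x\|_{r_1}\le\sqrt{8\gamma}$ for $x\in G$.
Taking $\gamma=\eta^2/72$, we get
\[ \|\sigma_x-\sigma_{x'}\|_{u/4}\le\|\sigma_x-\sigma_{x'}\|_{r_1}\le2\eta/3+\|\sigma_x-\sigma_{x'}\|_{r_2}. \]

When $h_0$ is small we have $u<r_2$.
Let $Z$ be the union of the first two and the last two $u$-intervals of every $r_2$-interval.
Since $|x-x'|\le2u$, we have $\|\sigma_x-\sigma_{x'}\|_{r_2}\le2\sigma_x(Z)$.
The set of $t\in Z$ with $q_u(t)\le h_0^{1/2}q_{r_2}(t)$ has $\nu$-measure $O(h_0^{1/2})$.
By Lemma \ref{le:cells}(a), its $\sigma$-measure is $O(h_0^{1/4})$.
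Since $h(u)\le h_0$ and $h(r_2)\ge c/j_0$, \eqref{eq:profile} shows that the rest of $Z$ has $\sigma$-measure $O\big((j_0h_0^{1/2})^c\big)$.
By (a), a sufficiently small $h_0$ gives $2\sigma_x(Z)\le\eta/3$.
\end{proof}

\begin{lemma}\label{le:growth}
After passing to a subsequence, there are a scale $r_0$ and a number $L$ independent of $n$ with the following properties.
The value $h(r_0)$ is bounded away from zero.
For every fixed $j\ge0$ and all large $n$, we have $2^{-j}r_0\ge r_*$ and $h(2^{-j}r_0)\le L\cdot2^{-0.9j}$.
\end{lemma}
\begin{proof}
Let $L$ be a large power of two, and apply Lemma \ref{le:stable} with $\eta=1/(8L)$.
The constants $c$ and $C$ below do not depend on $L$.
Call a scale $u\ge4r_1$ \emph{active} if there are $x,x'\in G$ such that $u\le|x'-x|<2u$ and $x'-x$ is within $60^\circ$ of $e$.

\parag{Growth at an active scale.}
Let $u$ be active, with $h(u)\le h_0$, and take $x,x'$ as above.
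By \eqref{eq:identity}, every $y\in Y$ satisfies
\[ u/4\le u\cos62^\circ\le|x-y|-|x'-y|\le2u. \]
By Lemma \ref{le:stable}(b) and Claim \ref{cl:shift}, the set $\{t:q_u(t)\le4q_{Lu}(t)/L\}$ has $\sigma_x$-measure at least $1/32$.
By Lemma \ref{le:stable}(a), its $\sigma$-measure is at least $c$.
Applying \eqref{eq:profile} at the scales $u$ and $Lu$ gives
\begin{equation}\label{eq:growth}
h(Lu)\ge cLh(u).
\end{equation}

\parag{The next active scale.}
By \eqref{eq:profile}, the set
\[ G'=\left\{x\in G:\ m_u(x)\le Ch(u)^2\text{ and }m_{Lu}(x)\ge ch(Lu)^2\right\} \]
has measure $\Omega(1)$.
Hence some $Lu$-square $Q$ satisfies $\mu(G'\cap Q)\ge c\mu(Q)>0$, and so $\mu(G'\cap Q)\ge ch(Lu)^2$.
By \eqref{eq:growth}, $G'$ meets $\Omega(L^2)$ of the $u$-squares in $Q$.
Pick one point of $G'$ from each, and cover $Q$ by $2L$ strips of width $u$ that are parallel to $e$.
Some strip contains $\Omega(L)$ of the chosen points, so two of them are at distance $\Omega(Lu)$.
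When $L$ is large, this pair gives an active scale $u'>u$ with $cLu\le u'\le Lu$.
By \eqref{eq:doubling} and \eqref{eq:growth},
\begin{equation}\label{eq:step}
h(u')\ge\frac{u'}{CLu}\,h(Lu)\ge c\,\frac{u'}{u}\,h(u)\ge\left(\frac{u'}u\right)^{0.9}h(u),
\end{equation}
where the last step holds for a sufficiently large $L$. We fix such an $L$.

\parag{A first active scale.}
Fix $0<\kappa<h_0$ and set $r=r(\kappa)$.
As above, some $r$-square contains $\Omega(\kappa^2n)$ points of $G$.
Apply Lemma \ref{le:steep} to these points and the direction $e^\perp$.
We obtain $\Omega(\kappa^{36}n^2)$ pairs whose difference is within $60^\circ$ of $e$ and has length less than $2r$.
Since $h(r_1)\to0$, \eqref{eq:profile} implies that only $o(n^2)$ pairs in $X_0$ are at distance less than $4r_1$.
Thus, for large $n$ there is an active scale $u_0\le r$, and $h(u_0)\le\kappa$.

Iterating the previous step gives active scales $u_0<u_1<\cdots<u_s$ with $u_{i+1}\le Lu_i$, where $u_s$ is the first that exceeds $r_0=r(h_0)$.
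Let $u_0\le u\le r_0$, and choose $i$ with $u_{i-1}\le u<u_i$.
By \eqref{eq:step} and since $h\le1$,
\[ h(u)\le h(u_i)\le(u_i/u_s)^{0.9}\le(Lu/r_0)^{0.9}. \]
Finally, $h(r_0)\ge ch_0$, so \eqref{eq:doubling} gives $u_0/r_0=O(\kappa/h_0)$.
Given $j$, we choose $\kappa$ so that this ratio is at most $2^{-j}$.
\end{proof}

From here on, constants may also depend on $L$ and $h_0$, but not on $n$.

\begin{lemma}\label{le:limit}
After passing to a subsequence, there are sets $P'\subset P$ with $|P'|=\Omega(n)$ and the following property.
When $P'$ is suitably translated and rescaled, its uniform measure converges weakly to a probability measure $\lambda$ on $[0,1]^2$ that gives every disc of radius $r$ measure $O(r^{1.7})$.
\end{lemma}
\begin{proof}
Let $T$ be a large constant.
By \eqref{eq:profile} and Lemma \ref{le:growth}, for every fixed $j$ the points $x\in X_0$ that violate
\begin{equation}\label{eq:frostman}
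m_{2^{-j}r_0}(x)\le TL^2\cdot2^{-1.7j}
\end{equation}
have measure $O((2^{0.1j}T)^{-c})$.
For a large $T$, these bounds sum to at most $\mu(X_0)/4$.
Hence, if $j_n$ tends to infinity slowly, at least half of the points of $X_0$ satisfy \eqref{eq:frostman} for all $0\le j\le j_n$, and also $m_{r_0}(x)\ge c$.
Some $r_0$-square contains $\Omega(n)$ of these points, which we take as $P'$.
Map this square to the unit square and pass to a weakly convergent subsequence.
By \eqref{eq:frostman}, the limit gives every open disc of radius $2^{-j}$ measure $O(2^{-1.7j})$.
\end{proof}

\section{Thin triangles}\label{sec:thin}

It remains to carry out the count that was sketched in the introduction.
In the limit, it takes the following form.

\begin{lemma}\label{le:thin}
Let $\lambda$ be a probability measure on $[0,1]^2$ that gives every disc of radius $r$ measure $O(r^{1.7})$.
Let $\Lambda$ be the law of $(|x-y|,|y-z|,|z-x|)$, where $x,y,z$ are independent with law $\lambda$.
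Then there is no finite measure $\tau$ on $\RR$ such that $\Lambda$ has a square-integrable density with respect to $\tau^3$.
\end{lemma}
\begin{proof}
In this proof, $x$ and $y$ are independent with law $\lambda$.
Assume that $\Lambda$ has a density $f\in L^2(\tau^3)$.
For $\rho,M>0$, consider the closed set
\[ A=\{t\ge\rho:\ \tau((t-s,t+s))\le Ms\text{ for all }s>0\}. \]
By the Hardy--Littlewood maximal inequality, $[0,2]\setminus A$ has Lebesgue measure $O(\rho+\tau(\RR)/M)$.
By Falconer's theorem, the law of $|x-y|$ is absolutely continuous.
The assumption on $\lambda$ also gives $\EE|x-y|^{-1}<\infty$.
We may thus fix $\rho$ and $M$ so that
\begin{equation}\label{eq:badpairs}
\EE\left[\frac{\one_{|x-y|\notin A}}{|x-y|}\right]\le\frac1{144}.
\end{equation}

Let $0<\eps<1/2$.
Partition the plane into parallel strips of width $\eps$, in a uniformly random direction.
At most $3/\eps$ strips meet the unit square.
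Two points at distance $d$ lie in a common strip with probability at most $\eps/d$.
For a strip $S$, let $b(S)$ be the $\lambda^2$-measure of the pairs in $S$ whose distance is not in $A$.
By \eqref{eq:badpairs}, the expectation of $\sum_Sb(S)$ is at most $\eps/144$.

Call $S$ \emph{good} if $\lambda(S)\ge\eps/6$ and $b(S)\le\lambda(S)^2/6$.
The strips that violate the first condition have total measure at most $1/2$.
A strip that violates only the second has $\lambda(S)\le36b(S)/\eps$.
Hence the good strips have expected total measure at least $1/4$.
In a good strip, the triples with all three distances in $A$ have measure at least
\[ \lambda(S)^3-3b(S)\lambda(S)\ge\lambda(S)^3/2\ge\eps^2\lambda(S)/72. \]
The triples that lie in a common strip and have all three distances in $A$ thus have expected measure at least $\eps^2/288$.

In such a triple, each distance exceeds its projection along the strip by at most $\eps^2/\rho$.
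Its distances therefore belong to the set $E_\eps$ of elements of $A^3$ in which some coordinate is within $2\eps^2/\rho$ of the sum of the other two.
A fixed triple with distances in $A$ lies in a common strip with probability at most $\eps/\rho$.
Hence
\[ \Lambda(E_\eps)\ge\rho\eps/288. \]
On the other hand, an interval of length $4\eps^2/\rho$ that meets $A$ has $\tau$-measure at most $5M\eps^2/\rho$.
This gives
\[ \tau^3(E_\eps)\le15M\tau(\RR)^2\eps^2/\rho. \]
By the Cauchy--Schwarz inequality, $\int_{E_\eps}f^2\,d\tau^3\ge\Lambda(E_\eps)^2/\tau^3(E_\eps)$, which is bounded away from zero as $\eps\to0$.
Since $\tau^3(E_\eps)\to0$, this contradicts the integrability of $f^2$.
\end{proof}

We now combine Lemmas \ref{le:count}, \ref{le:limit}, and \ref{le:thin}.

\begin{proof}[Proof of Theorem \ref{th:congruent}.]
Assume that the theorem is false, and take the rescaled sets $P'$ and the measure $\lambda$ from Lemma \ref{le:limit}.
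Let $\tau_n$ give mass $1/n$ to each distance of $P'$, including zero.
These measures are supported in $[0,2]$ and have mass at most $K+1$, so along a subsequence they converge weakly to a finite measure $\tau$.

Let $\Lambda_n$ be the law of the three distances between three independent uniform points of $P'$.
Then $\Lambda_n$ converges weakly to the measure $\Lambda$ of Lemma \ref{le:thin}.
By Lemma \ref{le:count}(c), we have $\sum_t\Lambda_n(\{t\})^2=O(n^3/|P'|^6)=O(n^{-3})$.
By the Cauchy--Schwarz inequality, every continuous function $g$ on $[0,2]^3$ satisfies
\[ \left|\int g\,d\Lambda_n\right|\le C\left(\int g^2\,d\tau_n^3\right)^{1/2}. \]
In the limit, the same inequality holds for $\Lambda$ and $\tau^3$.
By the Riesz representation theorem, $\Lambda$ has a square-integrable density with respect to $\tau^3$.
This contradicts Lemma \ref{le:thin}.
\end{proof}

\end{document}
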